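\documentclass[twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm,booktabs}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\LH}{\mathrm{LH}}

\begin{document}

\title{A unitarity limit on the prompt production of the $X(3872)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The prompt rate of the $X(3872)$ has been judged too large for a hadron molecule on the basis of extrapolated spectra of light nuclei, while the calculations that reproduce it depend on an unknown short-distance wave function. We show that this unknown can be eliminated. At leading order in the nonrelativistic and Born--Oppenheimer expansions, the mass spectrum produced in any final state is proportional to the probability that this state turns into light hadrons by $c\bar c$ annihilation. Unitarity then sets a sharp limit on the cross section per unit mass, for molecules and tetraquarks, bound or virtual. With a recent determination of the $X$ pole, the LHC rate requires the $c\bar c$ pair to acquire the right light quarks with a probability of at least $0.24$--$0.50$, depending on the decay data used. Independent coalescence, as for the deuteron, gives at most $3/16$. Given an uncertainty of about a factor two, it is disfavored but not yet excluded. We also obtain a lower limit on the charmless width of the $X$.
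\end{abstract}

\maketitle

Since the work of~\cite{bigna}, the abundant production of the $X(3872)$ at hadron colliders has been used as an argument against its interpretation as a loosely bound $D^0\bar D^{*0}$ molecule. Esposito {\it et al.}~\cite{nuclei} sharpened the argument with the help of light nuclei. They extrapolated ALICE spectra to the transverse momenta of the CMS measurement~\cite{cms}, found the hypertriton to lie at least two to three orders of magnitude below the $X$, and inferred that the two are produced in different ways.

This comparison needs a long extrapolation in $p_\perp$ and the removal of medium effects, and it involves states that do not originate from a heavy quark pair. Molecular calculations can in fact reach the observed rate~\cite{artoisenet,albaladejo,bhi}. They do so through a short-distance overlap that depends on the regulator and cannot be predicted in a hadronic theory~\cite{albaladejo}. The dependence of the yield on multiplicity has also been read both ways~\cite{mult1,mult2}.

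More recently, Lai and Chung~\cite{lai} and Brambilla {\it et al.}~\cite{brambilla} have combined nonrelativistic QCD (NRQCD) with the Born--Oppenheimer approximation, and obtained a good description of the LHC data. Their cross section is the product of a hadronization factor and of the squared wave function at the origin. The latter comes from model potentials, and varies by a factor three among those considered in~\cite{lai}.

Here we remove the wave function from the problem. A pair that has been made by one gluon can annihilate back into one gluon, so that a state which is easily produced must also decay easily into light hadrons. That the production and the short-distance decays of the $X$ share a long-distance factor was noted in~\cite{kusunoki}. We determine the relative coefficient and extend the relation to the whole line shape. The outcome is an analog of Kirchhoff's law of radiation, with a black-body limit that no internal structure can exceed.

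We start from the production mechanism of~\cite{lai,brambilla}, leaving rescattering for later. It rests on two assumptions.

(i) The $X$ is produced directly from a pointlike $c\bar c$ pair in a color-octet $^3S_1$ state, as proposed in~\cite{braaten04}. For a final state $F$ of invariant mass $M$,
\begin{equation}\label{eq:fact}
\frac{d\sigma_F}{dM}=\hat\sigma\,\frac{d\langle\Op^F\rangle}{dM},
\end{equation}
where $\hat\sigma$ is the perturbative coefficient, which carries all the dependence on $p_\perp$, and $\langle\Op^F\rangle$ is the NRQCD octet matrix element~\cite{bbl}.

(ii) The color of the pair is neutralized before the two quarks move apart. The pair is left surrounded by an unpolarized cloud of light quarks and gluons, and the hadrons emitted in this stage do not interact with it again.

To make a $1^{++}$ state, the cloud must be neutral and have $j^{PC}=1^{--}$.\footnote{Clouds with $2^{--}$ and $0^{--}$ are also allowed by the quantum numbers, although not for a $q\bar q$ in $S$-wave. The former would enter Eq.~(\ref{eq:prod}) with $24/5$ in place of $8$, which leaves all our inequalities valid. We take the latter, which is exotic, not to be populated.} We label these spin triplets by $n$; the lowest have the flavor of the $\omega$ and of the $\rho^0$. We choose the basis in which their density matrix is diagonal, and call $p_n$ the probability of forming the triplet $n$. Then
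\begin{equation}
\sum_n p_n\le1,\qquad w\equiv\max_n p_n\le 1 .
\end{equation}

Let $|e_n\rangle$ be the state with relative wave function $\delta^3(\bm r)$ in which the pair and the cloud $n$ are coupled to $J=1$, with a fixed $J_z$. The delta function is understood to be smeared over the NRQCD cutoff length. The production operator $\psi^\dagger\sigma^iT^a\chi$ creates $3\times8$ pair states, each with the normalization of $\delta^3(\bm r)$, because the spin and color traces give $2\times\frac12=1$. Three of the nine spin states of pair and cloud have $J=1$. If $Y_{Fn}$ is the yield of $F$ from the initial state $|e_n\rangle$, we therefore have
\begin{equation}\label{eq:prod}
\langle\Op^F\rangle=24\times\frac39\sum_n p_nY_{Fn}=8\sum_np_nY_{Fn}.
\end{equation}
For one cloud and a stable $X$ this is the formula of~\cite{brambilla}, whose parameter $\mathcal M_S$ equals $4w/3$.

We make no assumption on what happens next. The system evolves with an arbitrary self-adjoint Hamiltonian $H$, which includes every channel that still contains the charm pair: open-charm mesons with their decay products, $J/\psi\,\pi\pi$, compact levels, and so on.

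To this we must add annihilation through one gluon. The NRQCD operator for this process is the product of $\psi^\dagger\sigma^iT^a\chi$ with its adjoint~\cite{bbl}. It acts on the heavy pair alone, and the cloud is a spectator. It is thus diagonal in $n$, with the same coefficient for all clouds:
\begin{equation}\label{eq:heff}
H_{\rm eff}=H-\frac{i\lambda}{2}\sum_n|e_n\rangle\langle e_n| ,
\end{equation}
\begin{equation}\label{eq:lambda}
\lambda=\frac{2\,{\rm Im}f_8(^3S_1)}{m_c^2}
=\frac{\pi\alpha_s^2}{m_c^2}\Big(1+10.2\,\frac{\alpha_s}{\pi}\Big).
\end{equation}
Here $\alpha_s=\alpha_s(2m_c)$, there are three light flavors, and the correction is that of~\cite{petrelli}.\footnote{The coefficient is $-\frac{13}{4}C_F+(\frac{133}{18}+\frac23\ln2-\frac{\pi^2}{4})C_A-\frac{10}{9}n_fT_F$. We omit a small positive three-gluon term. Other annihilation operators can be counted among the channels of $H$. They only add to the observed charmless width, and so preserve the inequalities below.} The essential point is that the same states $|e_n\rangle$ appear in production and in annihilation.

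Let $|F,M\rangle$ be the outgoing eigenstates of $H$, normalized to a delta function in $M$, and define the matrices
\begin{align}
A_{mn}&=\langle e_m|(M+i0-H)^{-1}|e_n\rangle,\\
(\rho_F)_{mn}&=\sum\langle e_m|F,M\rangle\langle F,M|e_n\rangle,
\end{align}
where the sum runs over the remaining variables of $F$. Each $\rho_F$ is positive semidefinite, and completeness gives $A-A^\dagger=-2\pi i\sum_F\rho_F$. The Hermitian part of $1+i\lambda A/2$ is then at least $1$, so that
\begin{equation}
N=(1+i\lambda A/2)^{-1}
\end{equation}
exists. The resolvent identity reads
\begin{equation}
\frac{1}{M+i0-H_{\rm eff}}|e_n\rangle=\frac{1}{M+i0-H}\sum_m|e_m\rangle N_{mn}.
\end{equation}
Annihilation therefore just replaces the source $|e_n\rangle$ by $\sum_m|e_m\rangle N_{mn}$, and
\begin{equation}\label{eq:yield}
\frac{dY_{Fn}}{dM}=(N^\dagger\rho_FN)_{nn}.
\end{equation}

Consider now a different process, in which light hadrons collide and turn into $F$. We use the standard form of the $S$-matrix for a system coupled to external channels~\cite{mahaux}. By the golden rule, Eq.~(\ref{eq:heff}) describes one light-hadron channel for each $n$, coupled to $|e_n\rangle$ with amplitude $\sqrt{\lambda/2\pi}$. The amplitude from channel $n$ to $F$ is $-i\sqrt{2\pi\lambda}\sum_m\langle F,M|e_m\rangle N_{mn}$, and the transition probability is
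\begin{equation}\label{eq:T}
T_{Fn}=2\pi\lambda\,(N^\dagger\rho_FN)_{nn}.
\end{equation}
By time reversal this is also the probability of the annihilation of $F$ into channel $n$, summed over the states of $F$. The $S$-matrix among the light-hadron channels is $S=1-i\lambda AN=2N-1$, and satisfies
\begin{equation}
\begin{split}
1-S^\dagger S&=2N^\dagger\big(N^{-1}+N^{\dagger-1}-2\big)N\\
&=2\pi\lambda\,N^\dagger\sum_F\rho_F\,N .
\end{split}
\end{equation}
The diagonal elements of this relation give $\sum_FT_{Fn}\le1$.

Comparing Eqs.~(\ref{eq:yield}) and~(\ref{eq:T}), and using Eqs.~(\ref{eq:fact}) and~(\ref{eq:prod}), we obtain our main result:
\begin{equation}\label{eq:main}
\frac{d\sigma_F}{dM}=\frac{4\hat\sigma}{\pi\lambda}\sum_np_nT_{Fn}(M)
\le\frac{4\hat\sigma}{\pi\lambda}\,w\,T_F(M),
\end{equation}
with $T_F=\sum_nT_{Fn}$. Summing the equality over all the $1^{++}$ final states that contain the charm pair,
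\begin{equation}\label{eq:ceiling}
\sum_F\frac{d\sigma_F}{dM}\le\frac{4\hat\sigma}{\pi\lambda}.
\end{equation}
The right-hand side is entirely perturbative. At lowest order it equals $\hat\sigma\,(2m_c/\pi\alpha_s)^2$. We have used neither a potential nor the existence of a bound state, so both equations also hold for a virtual state or a cusp.

The constants are optimal. Equation~(\ref{eq:main}) is an equality when a single cloud contributes. If that cloud has $p_n=1$, Eq.~(\ref{eq:ceiling}) is saturated at the peak of an isolated resonance whose width is one half charmless.

Take for example a narrow $X$, with total width $\Gamma$, branching fractions $\mathcal B_F$ and annihilation widths $\Gamma_n=\lambda|\langle e_n|X\rangle|^2$. Then $T_{Fn}=\mathcal B_F\Gamma\,\Gamma_n/[(M-M_X)^2+\Gamma^2/4]$, and integration over the peak gives
\begin{equation}\label{eq:narrow}
\sigma_X\le\hat\sigma\,\frac{8w}{\lambda}\,\Gamma_\LH ,
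\end{equation}
where $\Gamma_\LH$ is the width into light hadrons. A small binding energy suppresses both sides by the same factor. The short-distance overlap left undetermined in~\cite{albaladejo} is thus limited by a measurable width. The wave function used in~\cite{brambilla}, for instance, corresponds to $\Gamma_\LH\approx70$~keV with the parameters given below.

The comparison with light nuclei can now be made through the single number $w$. In the coalescence picture the constituents are produced independently, with random spins and isospins, and $3$ of the $16$ states of a nucleon pair have the quantum numbers of the deuteron. Suppose likewise that the $c$ and the $\bar c$ independently pick up a nonstrange antiquark and quark in the ground state, each with probability $\phi$. The $16$ spin-isospin states of the cloud are then equally populated, and each neutral triplet contains three of them:
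\begin{equation}\label{eq:coal}
w_{\rm coal}=\frac{3}{16}\,\phi^2\le\frac{3}{16}.
\end{equation}
The measured fraction of charm quarks that end in $D^0$ or $D^+$ mesons, $\phi\approx0.85$ including feed-down~\cite{ff}, gives $w_{\rm coal}\approx0.14$.

So far we have ignored the surrounding hadrons. It has been suggested that collisions with comoving pions help a molecule to form~\cite{pions}, and one may wonder whether they invalidate the limit. Consider a narrow $S$-wave state with momentum-space components $\Psi_n(\bm k)$. We treat the collisions as classical kicks independent of the relative momentum $\bm k$, separated by free flights.

The pointlike source has the amplitude $\varphi(\bm k)=1$. A kick translates $\varphi$ in $\bm k$, and a free flight multiplies it by a phase. After any history we still have $|\varphi(\bm k)|=1$, so that
\begin{equation}\label{eq:kicks}
\left|\int\!\frac{d^3k}{(2\pi)^3}\Psi_n^*(\bm k)\varphi(\bm k)\right|
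\le\int\!\frac{d^3k}{(2\pi)^3}|\Psi_n(\bm k)| .
\end{equation}
If $\Psi_n$ has a constant phase, the right-hand side is $|\langle e_n|X\rangle|$. This is the case for a contact interaction with a positive regulator. It is also the case for the ground state of any single-channel potential whose Fourier transform is nowhere positive, since replacing $\Psi$ by $|\Psi|$ then cannot raise the energy.

For such molecules Eq.~(\ref{eq:narrow}) survives any number of collisions, with $p_n$ evaluated after the last one. For other wave functions its right-hand side must be multiplied by $\max_n(\int|\Psi_n|/|\int\Psi_n|)^2$. The argument concerns one $c\bar c$ pair, and does not cover the recombination of different pairs in Pb-Pb collisions.

We turn to the data, for $F=J/\psi\,\pi^+\pi^-$, which we denote by $\psi$. In~\cite{lai} the matrix element is fixed from the measured inclusive rate in $b$ decays, $4.3\times10^{-5}$, divided by the coefficient $0.223~{\rm GeV}^{-3}$:
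\begin{equation}
\langle\Op^\psi\rangle=1.93\times10^{-4}~{\rm GeV}^3 .
\end{equation}
This value has an estimated uncertainty of 40\%, and reproduces the prompt spectra of CMS, LHCb and ATLAS, except for the two highest ATLAS bins. No absolute branching fraction is needed.

With $m_c=1.5$~GeV and $\alpha_s=0.25$, Eq.~(\ref{eq:lambda}) gives $\lambda=0.087~{\rm GeV}^{-2}$ at leading order (LO) and $0.158~{\rm GeV}^{-2}$ at next-to-leading order (NLO). The latter matches the accuracy of~\cite{lai}. The combination that enters the bounds is
\begin{equation}
\Theta\equiv\frac{\lambda\langle\Op^\psi\rangle}{8}=2.1~{\rm keV~(LO)},\quad3.8~{\rm keV~(NLO)}.
\end{equation}
If $\hat\sigma$ is normalized to the CMS result $\sigma_\psi=1.06$~nb~\cite{cms}, the ceiling~(\ref{eq:ceiling}) is about $44$~nb/MeV in that acceptance.

The width of the $X$ is comparable to its binding energy, so we use Eq.~(\ref{eq:main}) rather than Eq.~(\ref{eq:narrow}). For the line shape we adopt the scattering-length approximation~\cite{lu}. Let $E$ be the energy measured from the $D^0\bar D^{*0}$ threshold, and $\Gamma_*=55$~keV the $D^{*0}$ width~\cite{guo}. With $s(E)=\sqrt{-E-i\Gamma_*/2}$ and ${\rm Re}\,s>0$,
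\begin{equation}\label{eq:shape}
T_\psi(E)\le\frac{4\,x_\psi x_\LH\,({\rm Im}\,g)^2}{|g-s(E)|^2}.
\end{equation}
The numbers $x_\psi$ and $x_\LH$ are the shares of $J/\psi\,\pi^+\pi^-$ and of light hadrons among all the decays without open charm. The constant $g$ is fixed by the pole $E_X=-B-iy$ through $g^2=-E_X-i\Gamma_*/2$. The fit to BESIII and LHCb data in~\cite{ji} gives $B=160^{+74}_{-57}$~keV and $y=125^{+38}_{-23}$~keV.

We integrate over $|E|<\Delta=8$~MeV, which extends to the charged threshold and exceeds the experimental resolutions. Since $g^2-s^2=E-E_X$ and $|s|^2\le|E|+\Gamma_*/2$,
\begin{equation}
\frac{1}{|g-s|^2}\le\frac{|E|+\Gamma_*/2+|g|^2+2\,{\rm Re}(g^*s)}{|E-E_X|^2}.
\end{equation}
The term in $|E|$ is elementary. The others can be extended to the whole real axis, which adds a positive amount because ${\rm Re}\,g>{\rm Im}\,g$. They are then given by the Poisson formula, $s$ being analytic in the upper half plane. Up to terms of order $|E_X|^2/\Delta^2$, the integral is at most
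\begin{equation}
\begin{split}
I={}&2\ln\frac{\Delta}{|E_X|}+\frac{2B}{y}\arctan\frac By\\
&+\frac\pi y\Big[\frac{\Gamma_*}{2}+|g|^2+2\,{\rm Re}\big(g^*s(E_X^*)\big)\Big].
\end{split}
\end{equation}
For the central values, $I=7.3+2.3+13.5\approx23.2$ and $({\rm Im}\,g)^2=13.7$~keV. Equation~(\ref{eq:main}) becomes
\begin{equation}\label{eq:test}
w\,x_\psi\,x_\LH\ge\frac{\Theta}{\Phi},\qquad
\Phi=\frac2\pi({\rm Im}\,g)^2I=202~{\rm keV}.
\end{equation}
The right-hand side of the inequality is $0.010$ at LO and $0.019$ at NLO.

The charmless decays have not been observed, but their share can be bounded from above, and we do so in three ways.

(a) The rates into $J/\psi\,\omega$, $\chi_{c1}\pi^0$ and $J/\psi\,\gamma$ are about $1.1$, $0.9$ and $0.25$ times that into $J/\psi\,\pi^+\pi^-$~\cite{liyuan}. Hence $hx_\psi+x_\LH\le1$ with $h\approx3.2$, and $x_\psi x_\LH\le1/(4h)$.

(b) In~\cite{ji} the modes $J/\psi\,\pi^+\pi^-$, $J/\psi\,3\pi$ and all the others without open charm are in the proportion $5:16:16$. Hence $x_\psi=5/37$ and $x_\LH\le16/37$.

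(c) Removing the known $\chi_{c1}\pi^0$ and $J/\psi\,\gamma$ decays from the last group leaves $x_\LH\le0.277$.

\begin{table}[t]
\caption{Lower limits on $w$ from Eq.~(\ref{eq:test}), for central values of the inputs. Independent coalescence gives $w\approx0.14$, and cannot exceed $0.19$.}
\label{tab}
\begin{tabular}{cccc}
\toprule
Decay input & Upper limit on $x_\psi x_\LH$ & LO & NLO\\
\midrule
(a) & 0.078 & 0.13 & 0.24\\
(b) & 0.058 & 0.18 & 0.32\\
(c) & 0.037 & 0.28 & 0.50\\
\bottomrule
\end{tabular}
\end{table}

The resulting limits are in Table~\ref{tab}. At NLO they exceed the coalescence estimate by factors between $1.7$ and $3.6$, and all lie above $3/16$. Cases (a) and (b) assign every unspecified decay to annihilation, and any new hidden-charm mode would raise the limits.

The error on $y$ moves $\Phi$ between $0.14$ and $0.31$~MeV. Together with the errors on $\langle\Op^\psi\rangle$ and $\lambda$, this makes the limits uncertain by about a factor two. They also depend on the pole being narrow. For a Breit--Wigner peak, Eq.~(\ref{eq:narrow}) and input (a) give $\Gamma\ge4h\Theta/w\approx49~{\rm keV}/w$ at NLO. Coalescence would then be allowed for a width of $1.2$~MeV, the value obtained in Breit--Wigner fits that ignore the threshold~\cite{pdg}.

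Equation~(\ref{eq:test}) can also be read as a prediction. With $x_\psi=5/37$ it gives, at NLO,
\begin{equation}\label{eq:pred}
\frac{\Gamma(X\to\text{light hadrons})}{\Gamma(X\to J/\psi\,\pi^+\pi^-)}\gtrsim\frac{1.0}{w}.
\end{equation}
Charmless decays must be at least about as frequent as the discovery mode, and seven times more frequent if the $X$ is formed by coalescence. Using only input (a), one has $x_\LH(1-x_\LH)\ge h\Theta/\Phi$ for any $w$, and so $x_\LH\gtrsim6\%$.

In summary, the prompt $X$ spectrum is tied to the annihilation of the $X$ by Eq.~(\ref{eq:main}), and cannot exceed the perturbative limit~(\ref{eq:ceiling}). Neither statement involves an extrapolation in $p_\perp$, Pb-Pb data or a wave function. The suggestion of~\cite{nuclei}, that the $X$ is not produced like a light nucleus, becomes the quantitative test $w>3/16$, which present data favor without settling. The further inference against a molecular structure does not follow from the rate, since molecules and tetraquarks obey the same relation.

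These conclusions hold at leading order under assumptions (i) and (ii), whose corrections may be sizeable for charm and are not computed here. A large feed-down would evade them. So would direct production of a $P$-wave charmonium component, which lowers the fitted octet matrix element by a factor of about two~\cite{bhk}, or a strong repulsive core probed during hadronization. A measurement of the inclusive charmless decays of the $X$ at BESIII or Belle~II, together with a better determination of its pole, would decide the matter. A ratio below about seven in Eq.~(\ref{eq:pred}) speaks against coalescence, and one well below unity would rule out the production mechanism of~\cite{lai,brambilla} for every choice of potential.

\end{document}
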